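\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}
\title{\bf Wente-type estimates for arbitrary planar domains and boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the planar domains and the coercive variational boundary conditions for which Wente's estimates hold. For the Neumann problem they hold if and only if every holomorphic function with finite Dirichlet integral is constant. On every other domain, and in particular on every bounded one, generic bounded data admit no solution of finite energy. For a general boundary condition they hold if and only if the energy controls the supremum of the boundary values. If $B$ is the best constant in this trace inequality and the problem is symmetric, then the best constant in the $L^\infty$ estimate lies between $B^2$ and $B^2+\frac1{2\pi}$. No regularity or finite connectivity of the domain is assumed.
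\end{abstract}
{\small {\bf MSC 2020.} 35J25, 35B45, 30C85, 46E35}

\section{Introduction}
The Jacobian of two functions with square integrable gradients,
$$
J(a,b)=\nabla a\cdot\nabla^\perp b=\p_{x_1}a\,\p_{x_2}b-\p_{x_2}a\,\p_{x_1}b ,
$$
is a better source term for the Laplacian than a general $L^1$ function. This was found by Wente \cite{Wente}, developed by Brezis and Coron \cite{BrCo}, and explained in terms of Hardy spaces in \cite{CLMS}. Under Dirichlet conditions the constants do not depend on the domain \cite{BG}, and their best values are known \cite{Bar,Ge,Top}. In particular:

\begin{Th}[\cite{Wente,Top}]\label{ThW}
Let $\Om\subset\R^2$ be a smooth bounded domain and $a,b\in H^1(\Om)$. The solution $u\in W^{1,1}_0(\Om)$ of $-\Delta u=J(a,b)$ belongs to $H^1_0(\Om)$ and satisfies
$$
\|u\|_{\infty}\le \frac1{2\pi}\|\nabla a\|_2\|\nabla b\|_2 .
$$
The constant $\frac1{2\pi}$ is optimal.
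\end{Th}

Da Lio and Palmurella \cite{DLP} showed that on the unit disk $D^2$ this fails for the two Neumann problems
\begin{equation}\label{N1}
\left\{\begin{array}{ll}
-\Delta u=J(a,b)&\mbox{in }\Om,\\
\p_\nu u=0&\mbox{on }\p\Om,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{N2}
\left\{\begin{array}{ll}
-\Delta w=J(a,b)&\mbox{in }\Om,\\
\p_\nu w=-a\,\p_\tau b&\mbox{on }\p\Om.
\end{array}\right.
\end{equation}
For $a,b\in (H^1\cap L^\infty)(D^2)$ one can have $u\notin H^1$, and one can have $w\notin L^\infty$. Independently, Hirsch \cite{Hir} disproved the $H^1$ estimate on the disk for Neumann conditions and for mixed Dirichlet--Robin conditions with constant coefficients, even with $\nabla a,\nabla b\in L^{2,1}$.

Our aim is to replace these counter-examples by a necessary and sufficient condition, valid for all domains and all boundary conditions of variational type.

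From now on $\Om\subset\R^2=\C$ is any nonempty connected open set. Unless otherwise indicated, integrals and norms are taken over $\Om$. We set
$$
\cD=\{u\in H^1_{loc}(\Om):\nabla u\in L^2(\Om)\},\qquad \cM=\cD\cap L^\infty(\Om).
$$
The space $\cM$ is a Banach algebra with the norm $\|u\|_\infty+\|\nabla u\|_2$. Finite energy solutions of \eqref{N1} and of \eqref{N2} are functions $u,w\in\cD$ such that, respectively,
$$
\int\nabla u\cdot\nabla\varphi=\int\varphi\,J(a,b),\qquad
\int(\nabla w+a\nabla^\perp b)\cdot\nabla\varphi=0\qquad\mbox{for all }\varphi\in\cM .
$$
They are unique up to constants. The first problem requires $\int J(a,b)=0$, while the second is solvable for all $a,b\in\cM$. As usual, $\Om\in O_{AD}$ means that every holomorphic function $f$ on $\Om$ with $f'\in L^2(\Om)$ is constant.

Our first result settles both problems on every domain.

\begin{Th}\label{ThN}
Let $\Om\subset\R^2$ be any domain.
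\begin{enumerate}
\item[i)] Suppose that $\Om\notin O_{AD}$. Then there are $a,b\in\cM$ with $\int J(a,b)=0$ for which \eqref{N1} has no finite energy solution. Such pairs form a residual subset of $\{(a,b)\in\cM^2:\int J(a,b)=0\}$. There are also $a,b\in\cM$ for which the solution of \eqref{N2} is unbounded.
\item[ii)] Suppose that $\Om\in O_{AD}$. Then for all $a,b\in\cD$ the problem \eqref{N1} has a finite energy solution, and
$$
\osc u\le\frac1{2\pi}\|\nabla a\|_2\|\nabla b\|_2,\qquad
\|\nabla u\|_2\le\frac1{\sqrt{4\pi}}\|\nabla a\|_2\|\nabla b\|_2 .
$$
If $a,b\in\cM$, then $u$ also solves \eqref{N2}.
\end{enumerate}
\end{Th}

Case i) includes all bounded domains. More generally, it includes all domains whose complement has positive area or contains a nondegenerate continuum. Case ii) includes the complement of any compact set of zero length, see \cite{AB}.

To go beyond Neumann conditions we need boundary values on a domain where no trace theorem is available. Let
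$$
\cZ=\{g\in\cM:\ \mbox{for every }v\in\cM\mbox{ the extension of }gv\mbox{ by zero is in }H^1_{loc}(\R^2)\},
$$
and for $\varphi\in\cM$ let
$$
\|\varphi\|_\p=\inf\{t\ge0:\ (|\varphi|-t)_+\in\cZ\}.
$$
On a bounded Lipschitz domain $\cZ=H^1_0\cap L^\infty$, and $\|\varphi\|_\p$ is the norm of the trace of $\varphi$ in $L^\infty(\p\Om)$. The next inequality is the basis of the paper.

\begin{Th}\label{ThT}
For every domain $\Om\subset\R^2$ and every $\varphi\in\cM$,
\begin{equation}\label{two}
\|\varphi\|_\p\ \le\ \sup_{\|\nabla a\|_2=\|\nabla b\|_2=1}\int\varphi\,J(a,b)\ \le\ \|\varphi\|_\p+\frac1{\sqrt{2\pi}}\|\nabla\varphi\|_2 .
\end{equation}
\end{Th}

The constant $1$ on the left says that at the boundary Jacobians gain nothing over general $L^1$ functions. On strongly Lipschitz domains Lou \cite{Lou} estimated the same supremum in terms of the BMO norm of the zero extension of $\varphi$. What is new in \eqref{two} is that the domain is arbitrary and that the boundary term has the exact coefficient.

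By a {\em boundary condition} we mean a linear space $V$ with $\cZ\subset V\subset\cD$, together with a bilinear form $q$ on $V$ such that $q(v,v)\ge0$, and $q(u,v)=0$ whenever $u\in\cZ$ or $v\in\cZ$. We put
$$
\cE(u,v)=\int\nabla u\cdot\nabla v+q(u,v),\qquad \|v\|_V=\cE(v,v)^{1/2},\qquad N=\{v\in V:\|v\|_V=0\}.
$$
Thus $N$ is either $\{0\}$ or the space $\R$ of constants. We require that:
\begin{itemize}
\item $V/N$ is complete and $V\cap L^\infty$ is dense in $V$;
\item if $N=\{0\}$, the inclusion $V\subset L^2_{loc}(\Om)$ is continuous;
\item $|\cE(u,v)|\le K\|u\|_V\|v\|_V$ for some $K$. If $q$ is symmetric, this holds with $K=1$.
\end{itemize}
On Lipschitz domains this framework contains the Dirichlet, Neumann, mixed, Robin and Ventcel conditions, the oblique conditions of \cite{Hir}, and nonlocal conditions. The boundary value problem reads
\begin{equation}\label{BVP}
u\in V,\qquad \cE(u,\varphi)=\int\varphi\,J(a,b)\quad\mbox{for all }\varphi\in V\cap L^\infty .
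\end{equation}
We call $(a,b)\in\cD^2$ {\em admissible} if $N=\{0\}$ or $\int J(a,b)=0$. The two Wente constants are
$$
W_2=\sup\|u\|_V,\qquad W_\infty=\sup\,\inf_{c\in N}\|u-c\|_\infty ,
$$
where the suprema run over admissible pairs with $\|\nabla a\|_2=\|\nabla b\|_2=1$. Both are set equal to $+\infty$ if \eqref{BVP} has no solution for some admissible pair. Finally, the trace constant is
$$
B=\sup\{[\varphi]:\ \varphi\in V\cap L^\infty,\ \|\varphi\|_V\le1\},\qquad\mbox{where }\ [\varphi]=\inf_{c\in N}\|\varphi-c\|_\p .
$$
Our main result is the following.

\begin{Th}\label{ThB}
For every domain $\Om\subset\R^2$ and every boundary condition,
\begin{equation}\label{chain}
K^{-2}B^2\ \le\ W_2^2\ \le\ W_\infty\ \le\ B^2+\frac1{2\pi}.
\end{equation}
In particular the energy estimate and the $L^\infty$ estimate are each equivalent to $B<\infty$. If $B=\infty$, then \eqref{BVP} has no solution for a residual set of admissible pairs in $\cM^2$.
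\end{Th}

For Dirichlet conditions $B=0$, and we recover the estimate of Theorem \ref{ThW}. So the term $\frac1{2\pi}$ cannot be lowered.

As another example, consider on $D^2$ the condition $\p_\nu u+\Lambda u=0$, where $\Lambda e^{in\theta}=\lambda_ne^{in\theta}$, $\lambda_n=\lambda_{-n}\ge0$ and $\lambda_0>0$. The least value of $\|\varphi\|_V^2$ among functions with trace $\sum c_ne^{in\theta}$ is $2\pi\sum(|n|+\lambda_n)|c_n|^2$. Hence
$$
B^2=\frac1{2\pi}\sum_{n\in\mathbb Z}\frac1{|n|+\lambda_n}.
$$
Wente's estimates therefore hold under $\p_\nu u+u+(-\p_\tau^2)^su=0$ exactly when $s>1/2$. Under the Ventcel condition $\p_\nu u+u-\varepsilon\p^2_\tau u=0$ we get $W_\infty=\frac1\pi\log\frac1\varepsilon+O(1)$ as $\varepsilon\to0$.

When the space $V$ imposes no extra smoothness on the boundary values, only the Dirichlet condition survives. Let $S^2=\C\cup\{\infty\}$ and $\cA=(C^0\cap H^1)(S^2)$.

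\begin{Th}\label{ThD}
Suppose that $V\cap L^\infty$ is stable under multiplication by functions of $\cA$. Then $B<\infty$ if and only if $V\cap L^\infty=\cZ$.
\end{Th}

On a bounded Lipschitz domain this applies to mixed problems with an arbitrary Dirichlet set and to Robin problems with an arbitrary nonnegative measurable coefficient. In particular it applies to the boundary conditions of \cite{Hir}.

Theorem \ref{ThT} is proved in Section 2 and Theorem \ref{ThB} in Section 3. From these we deduce Theorems \ref{ThD} and \ref{ThN} in Section 4.

\section{Proof of Theorem \ref{ThT}}
We identify a pair $(a,b)$ with $F=a+ib$, so that
$$
J(F)=|\p F|^2-|\bar\p F|^2,\qquad |\nabla F|^2=|\nabla a|^2+|\nabla b|^2=2\big(|\p F|^2+|\bar\p F|^2\big).
$$
We write $T_ks=\max(-k,\min(s,k))$. We shall often use that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.

\subsection{Boundary values}
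The zero extension of $g\in\cZ$ is bounded and its gradient vanishes a.e.\ outside $\Om$. Since a point has zero capacity, it belongs to $H^1(S^2)$. By smooth approximation and Stokes' theorem on $S^2$,
\begin{equation}\label{stokes}
\int J(a,b)=0\qquad\mbox{for }a,b\in\cZ .
\end{equation}
For $u\in\cD$ we define the {\em boundary range} $R(u)\subset\R$ as the set of common zeros of all bounded Lipschitz functions $\eta\colon\R\to\R$ with $\eta(u)\in\cZ$. It is closed, and may be empty.

\begin{Prop}\label{PZ}
\begin{enumerate}
\item[i)] $\cZ$ is an ideal of $\cM$. If $g\in\cZ$, $\delta>0$ and $v\in\cM$ vanishes a.e.\ on $\{|g|<\delta\}$, then $v\in\cZ$.
\item[ii)] If $g_n\in\cZ$ is bounded in $\cM$ and $g_n\to g$ a.e., then $g\in\cZ$.
\item[iii)] If $u\in\cD$ and $\eta$ is bounded and Lipschitz, then $\eta(u)\in\cZ$ if and only if $\eta=0$ on $R(u)$.
\end{enumerate}
\end{Prop}

\noindent{\bf Proof.} The set $\cZ$ is an ideal by definition, and $v=g\cdot vg/\max(g^2,\delta^2)$. This gives i). Statement ii) follows from weak compactness in $H^1_{loc}(\R^2)$, applied to the zero extensions of $g_nv$.

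In iii) only the ``if'' part needs a proof. Suppose first that $\eta$ has compact support disjoint from $R(u)$. Cover this support by finitely many sets $\{\eta_j\ne0\}$ with $\eta_j(u)\in\cZ$, and apply i) with $g=\sum\eta_j(u)^2$. In general, apply this case to $(1-|s|/n)_+\,(\eta(s)-T_{1/n}\eta(s))$ and use ii).\hfill$\Box$

\medskip
For $\varphi\in\cM$ the set $R(\varphi)$ is compact. It follows from iii) that
\begin{equation}\label{range}
\|\varphi\|_\p=\max\{|t|:t\in R(\varphi)\},\qquad\quad \varphi\in\cZ\iff R(\varphi)\subset\{0\},
\end{equation}
with the convention $\max\emptyset=0$.

\subsection{The lower bound}
On the disk, Hirsch \cite{Hir} concentrates Jacobians at the boundary by cutting off M\"obius maps. For a general domain we build almost holomorphic maps out of the mere failure of a zero extension to be a Sobolev function. The use of medians on separated squares is borrowed from the proofs of lower bounds for commutators in \cite{LOR,Hyt}.

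\begin{Prop}\label{Pkey}
Let $g\in\cM$, and suppose that its zero extension is not in $H^1_{loc}(\R^2)$. Then for every $\varepsilon>0$ there is $F\in\cM^2$, vanishing a.e.\ on $\{g=0\}$, such that
$$
\|\p F\|_2=1,\qquad \|F\|_\infty+\|\bar\p F\|_2\le\varepsilon .
$$
\end{Prop}

\noindent{\bf Proof.} We denote the zero extension by $g$ as well. We replace $g$ by its positive or negative part and multiply it by a smooth cut-off function and by a constant. We may thus assume that $0\le g\le1$, that $g$ has bounded support and that $g\notin H^1(\R^2)$.

\medskip
{\bf Step 1.} Partition the plane into a grid of squares $Q$ of side $r$ and centres $z_Q$. Let $\mu_Q\in[0,1]$ be a median of $g$ on $Q$, so that each of the sets $\{g\ge\mu_Q\}$ and $\{g\le\mu_Q\}$ fills at least half of $Q$. For $x\in Q$ we have
$$
|\mu_Q-g(x)|\le 2r^{-2}\int_Q|g-g(x)| .
$$
Hence $g_r=\sum_Q\mu_Q\one_Q$ tends to $g$ a.e.\ and in $L^2(\R^2)$ as $r\to0$. For $e\in\{1,i\}$ the quotients $(g_r(\cdot+3re)-g_r)/(3r)$ converge in the sense of distributions to the derivative of $g$ in the direction $e$. Their squared norms in $L^2(\R^2)$ are $\frac19\sum_Q|\mu_{Q+3re}-\mu_Q|^2$. Since $g\notin H^1(\R^2)$, there is $e\in\{\pm1,\pm i\}$ such that
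\begin{equation}\label{blow}
\limsup_{r\to0}\sum_Qd_Q^2=\infty,\qquad\mbox{where }\ Q'=Q+3re,\quad d_Q=(\mu_Q-\mu_{Q'})_+ .
\end{equation}
Below we use only the finitely many squares with $d_Q>0$.

\medskip
{\bf Step 2.} Set
$$
g_Q=(g-\mu_{Q'})_+,\qquad S_Q=Q'\cap\{g\le\mu_{Q'}\},\qquad
G_Q(z)=\frac1{\pi r}\int_{S_Q}\frac{dA(\zeta)}{z-\zeta},
$$
where $dA$ is area measure. The set $S_Q$ need not lie in $\Om$. By the standard properties of the Cauchy transform, $\nabla G_Q\in L^2(\R^2)$ and $\bar\p G_Q=r^{-1}\one_{S_Q}$. Therefore
\begin{equation}\label{cancel}
g_Q\,\bar\p G_Q=0\quad\mbox{a.e.}
\end{equation}
Moreover $|G_Q(z)|\le C(1+|z-z_Q|/r)^{-1}$, so that
\begin{equation}\label{sum}
\sum_Q|G_Q|^3\le C .
\end{equation}
Here and below $C,c>0$ are absolute constants.

If $z\in Q$ and $\zeta\in Q'$, then $(\zeta-z)/e$ has modulus between $2r$ and $5r$, and its argument is at most $\arctan\frac12<\frac\pi4$ in absolute value. The real parts of $e/(\zeta-z)$ and of $e^2/(\zeta-z)^2$ are thus at least $c/r$ and $c/r^2$. Since $|S_Q|\ge r^2/2$, we get $|G_Q|\ge c$ and $|\p G_Q|\ge c/r$ on $Q$. Also $g_Q\ge d_Q$ on the set $Q\cap\{g\ge\mu_Q\}$. This set has measure at least $r^2/2$, and it lies in $\Om$ because $\mu_Q>0$. Hence
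\begin{equation}\label{low}
\|g_QG_Q^2\,\p G_Q\|_2^2\ge c\,d_Q^2 .
\end{equation}

{\bf Step 3.} For signs $\sigma_Q=\pm1$ define on $\Om$
$$
F=\sum_Q\sigma_Q\,g_Q\,G_Q^3,\qquad P=3\sum_Q\sigma_Q\,g_Q\,G_Q^2\,\p G_Q .
$$
Then $F\in\cM^2$, and $F=0$ where $g=0$. In $\Om$ we have $0\le g_Q\le1$ and $|\nabla g_Q|\le|\nabla g|$. By \eqref{cancel} and \eqref{sum},
$$
|F|\le C,\qquad |\bar\p F|+|\p F-P|\le C|\nabla g|\qquad\mbox{a.e.\ in }\Om .
$$
By \eqref{low}, the average of $\|P\|_2^2$ over all choices of signs is at least $c\sum d_Q^2$. In view of \eqref{blow}, we can choose $r$ and the signs so that $\|\p F\|_2$ is as large as we wish, while $\|F\|_\infty+\|\bar\p F\|_2\le C(1+\|\nabla g\|_2)$. We conclude by dividing $F$ by $\|\p F\|_2$.\hfill$\Box$

\medskip
Now let $\varphi\in\cM$ and $t\in R(\varphi)$. The function $(\frac1n-|\varphi-t|)_+$ is not in $\cZ$, so Proposition \ref{Pkey} applies to its product with some $v_n\in\cM$. We obtain maps $F_n=a_n+ib_n\in\cM^2$ such that
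\begin{equation}\label{bub}
\begin{gathered}
F_n=0\ \mbox{ and }\ \nabla F_n=0\quad\mbox{a.e.\ on }\{|\varphi-t|\ge1/n\},\\
\|F_n\|_\infty\to0,\qquad\|\nabla F_n\|_2^2\to2,\qquad\int J(F_n)\to1,\qquad\int\varphi\,J(F_n)\to t .
\end{gathered}
\end{equation}
Since $\|\nabla a_n\|_2\|\nabla b_n\|_2\le\frac12\|\nabla F_n\|_2^2$, and since we may change the sign of $b_n$, the supremum in \eqref{two} is at least $|t|$. By \eqref{range} this proves the lower bound.

\subsection{The upper bound}
Following Topping \cite{Top}, we apply the isoperimetric inequality to the images of level curves. We need it in an integrated form, which is stable under approximation.

\begin{Prop}\label{Piso}
Let $u\in\cD$ with $R(u)\subset(-\infty,0]$, let $F\in\cD^2$, and set $m(\tau)=\int_{\{u>\tau\}}J(F)$. Then for $0<s<t$,
\begin{equation}\label{iso}
\int_s^t|m(\tau)|^{1/2}\,d\tau\le\frac1{\sqrt{4\pi}}\int_{\{s<u<t\}}|\nabla u|\,|\nabla F| .
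\end{equation}
\end{Prop}

\noindent{\bf Proof.} Both sides are conformally invariant. Suppose first that $u$ and $F$ are arbitrary smooth functions on $S^2$, and take the integrals over $S^2$. For a regular value $\tau$, the set $\{u=\tau\}$ consists of finitely many closed curves $\gamma_j$, and $m(\tau)=\sum_j\int_{\gamma_j}a\,db$. The isoperimetric inequality for closed, not necessarily simple, plane curves gives $|\int_{\gamma_j}a\,db|\le\ell_j^2/(4\pi)$, where $\ell_j$ is the length of $F\circ\gamma_j$. Hence
$$
|m(\tau)|^{1/2}\le\frac1{\sqrt{4\pi}}\int_{\{u=\tau\}}|\nabla F|\,d\mathcal H^1 ,
$$
and the coarea formula yields \eqref{iso}.

If $u,F\in H^1(S^2)$, take smooth $u_n,F_n$ converging to them in $H^1$ and a.e. Then $m_n(\tau)\to m(\tau)$ whenever $\{u=\tau\}$ has measure zero, so Fatou's lemma applies on the left. The upper limit of the integrals on the right is at most $\int_{\{s\le u\le t\}}|\nabla u||\nabla F|$, and the levels $s$ and $t$ do not contribute. So \eqref{iso} holds in this case too.

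In the situation of the statement we may assume that $F$ is bounded, by truncating $a$ and $b$. By Proposition \ref{PZ}, the function $\min(u_+,t+1)$ and the components of $\min(u_+/s,1)F$ belong to $\cZ$. The latter map coincides with $F$ on $\{u>s\}$. The previous case, applied to their zero extensions, gives \eqref{iso}.\hfill$\Box$

\medskip
Let $\|\nabla a\|_2=\|\nabla b\|_2=1$, so that $\|J(F)\|_1\le1$ and $\|\nabla F\|_2=\sqrt2$. Put $k=\|\varphi\|_\p$. Proposition \ref{Piso} applies to $u=\pm\varphi-k$. Since $|m|\le1$, it gives
$$
\Big|\int u_+\,J(F)\Big|=\Big|\int_0^\infty m(\tau)\,d\tau\Big|\le\int_0^\infty|m(\tau)|^{1/2}d\tau\le\frac1{\sqrt{4\pi}}\int_{\{\pm\varphi>k\}}|\nabla\varphi|\,|\nabla F| .
$$
Writing $\varphi=T_k\varphi+(\varphi-k)_+-(-\varphi-k)_+$ we obtain
$$
\Big|\int\varphi\,J(F)\Big|\le k+\frac{\sqrt2}{\sqrt{4\pi}}\|\nabla\varphi\|_2 .
$$
Theorem \ref{ThT} is proved.\hfill$\Box$

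\section{Proof of Theorem \ref{ThB}}
Let $X$ be the set of admissible pairs in $\cM^2$. It is closed, and hence a complete metric space. By \eqref{range}, $[\varphi]=\max\{|t|:t\in R(\varphi)\}$ if $N=\{0\}$, while $[\varphi]$ is half the diameter of $R(\varphi)$ if $N=\R$.

\medskip
{\bf Step 1.} {\em Claim:} let $\varphi\in V\cap L^\infty$ with $[\varphi]>0$, let $F\in X$ and $\delta>0$. Then there are $H_n\in\cM^2$ such that $F+\delta H_n\in X$ and
\begin{equation}\label{pert}
\|H_n\|_\infty\to0,\qquad\|\nabla H_n\|_2^2\to2,\qquad
\Big|\int\varphi\,\big(J(F+\delta H_n)-J(F)\big)\Big|\to\delta^2[\varphi].
\end{equation}

The first two properties imply that $\nabla H_n\rightharpoonup0$ in $L^2(\Om)$. So the mixed terms in $J(F+\delta H_n)$, integrated against any fixed bounded function, tend to zero. If $N=\{0\}$, it is therefore enough to take the maps \eqref{bub} for a point $t\in R(\varphi)$ with $|t|=[\varphi]$.

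If $N=\R$, let $t_-<t_+$ be the extreme points of $R(\varphi)$, let $F_n^\pm$ be the corresponding maps \eqref{bub}, and set
$$
H_n^\lambda=\frac1{\sqrt2}\Big(F_n^++\lambda\overline{F_n^-}\Big),\qquad0\le\lambda\le2 .
$$
For large $n$ the gradients of the two terms live on disjoint sets, and so $J(H_n^\lambda)=\frac12J(F_n^+)-\frac{\lambda^2}2J(F_n^-)$. Thus $\int J(F+\delta H_n^\lambda)\to\delta^2(1-\lambda^2)/2$ uniformly in $\lambda$. By continuity, for large $n$ this integral vanishes at some $\lambda_n$, and $\lambda_n\to1$. The maps $H_n=H_n^{\lambda_n}$ satisfy $\|H_n\|_\infty\to0$, $\|\nabla H_n\|_2^2\to2$ and $\int\varphi J(H_n)\to(t_+-t_-)/2=[\varphi]$. This proves the claim.

\medskip
{\bf Step 2.} We prove the first two inequalities in \eqref{chain}. Suppose that $W_2<\infty$. By \eqref{BVP} and homogeneity, every admissible $H$ satisfies
$$
\Big|\int\varphi\,J(H)\Big|\le\frac12KW_2\|\nabla H\|_2^2\,\|\varphi\|_V .
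$$
Step 1 with $F=0$ and $\delta=1$ gives $[\varphi]\le KW_2\|\varphi\|_V$, that is $B\le KW_2$.

If $W_\infty<\infty$, we may test \eqref{BVP} with $u-c$ for $c\in N$. For normalized data we find $\|u\|_V^2\le\|u-c\|_\infty$. Hence $W_2^2\le W_\infty$.

\medskip
{\bf Step 3.} We prove the last assertion of the theorem. Every $F\in X$ for which \eqref{BVP} is solvable belongs to one of the closed sets
$$
X_k=\Big\{F\in X:\ \Big|\int\varphi\,J(F)\Big|\le k\|\varphi\|_V\ \mbox{ for all }\varphi\in V\cap L^\infty\Big\},\qquad k\in\mathbb N .
$$
Suppose that $X_k$ contains a neighbourhood in $X$ of some $F$. Then there is $\delta>0$, independent of $\varphi$, such that the maps $F+\delta H_n$ of Step 1 lie in $X_k$ for large $n$. By \eqref{pert}, $\delta^2[\varphi]\le2k\|\varphi\|_V$ for all $\varphi\in V\cap L^\infty$, and so $B<\infty$. Therefore, if $B=\infty$, every $X_k$ is nowhere dense. The complement of their union is residual, and it is dense by Baire's theorem.

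\medskip
{\bf Step 4.} It remains to prove the last inequality in \eqref{chain}. Let $B<\infty$, and let $F=a+ib$ be admissible with $\|\nabla a\|_2=\|\nabla b\|_2=1$. Theorem \ref{ThT}, applied to $\varphi-c$ with $c\in N$, gives
$$
\Big|\int\varphi\,J(F)\Big|\le\Big(B+\frac1{\sqrt{2\pi}}\Big)\|\varphi\|_V\qquad\mbox{for }\varphi\in V\cap L^\infty .
$$
By the Lax--Milgram lemma, \eqref{BVP} has a solution $u$, unique modulo $N$.

Let $V_0$ be the closure of $\cZ+N$ in $V$. By continuity, $q$ vanishes whenever one of its arguments is in $V_0$. Write $u=u_0+h$, where $u_0\in V_0$ and $h$ is orthogonal to $V_0$ for the scalar product associated with $\|\cdot\|_V$. Then $\cE(h,v)=\cE(v,h)=0$ for all $v\in V_0$. We estimate the two terms separately.

\medskip
{\bf Estimate of $h$.} Take $\varphi_n\in V\cap L^\infty$ converging to $h$ in $V$. After subtracting elements of $N$ we have $t_n:=\|\varphi_n\|_\p=[\varphi_n]\le B\|\varphi_n\|_V$. Let $\psi_n=T_{t_n}\varphi_n$. By Proposition \ref{PZ} iii), $\varphi_n-\psi_n\in\cZ$. It follows that $\psi_n\in V$ and $q(\psi_n,\psi_n)=q(\varphi_n,\varphi_n)$, whence $\|\psi_n\|_V\le\|\varphi_n\|_V$. It also follows that $\psi_n$ and $\varphi_n$ have the same scalar product with $h$. Therefore
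$$
\|\psi_n-h\|_V\le\|\varphi_n-h\|_V\to0 .
$$
Along a subsequence, $\psi_n+c_n\to h$ a.e.\ for suitable $c_n\in N$; if $N=\R$ this follows from the local Poincar\'e inequality. Since $|\psi_n|\le t_n$, there is $c\in N$ with $\|h-c\|_\infty\le B\|h\|_V$. In particular $h-c$ is a test function in \eqref{BVP}, and
$$
\|h\|_V^2=\cE(u,h-c)=\int(h-c)\,J(F)\le B\|h\|_V .
$$
Thus $\|h\|_V\le B$ and
\begin{equation}\label{esth}
\|h-c\|_\infty\le B^2 .
\end{equation}

{\bf Estimate of $u_0$.} We have
\begin{equation}\label{equ0}
\int\nabla u_0\cdot\nabla g=\int g\,J(F)\qquad\mbox{for all }g\in\cZ .
\end{equation}
Choose $g_n\in\cZ$ and $c_n\in N$ such that $g_n+c_n\to u_0$ in $V$ and a.e., and $c_n\to c_\infty\in[-\infty,\infty]$. Let $\eta$ be Lipschitz with compact support. Then $\eta(g_n+c_n)-\eta(c_n)\in\cZ$, because $R(g_n)\subset\{0\}$. By Proposition \ref{PZ} ii), $\eta(u_0)-\eta(c_\infty)\in\cZ$, where $\eta(\pm\infty)=0$. Hence $R(u_0)\subset\{c_\infty\}\cap\R$. After subtracting an element of $N$ from $u_0$, we may assume that $R(u_0)\subset\{0\}$.

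Let $m(t)=\int_{\{u_0>t\}}J(F)$. For $0<s<t$ we test \eqref{equ0} with $\min((u_0-s)_+,t-s)\in\cZ$ and get
\begin{equation}\label{flux}
\int_{\{s<u_0<t\}}|\nabla u_0|^2=\int_s^tm(\tau)\,d\tau .
\end{equation}
So on $(0,\infty)$ the image of the measure $|\nabla u_0|^2dx$ under $u_0$ has density $m$.

Let $I=(\essinf u_0,\esssup u_0)$. We claim that $m>0$ a.e.\ on $I\cap(0,\infty)$. Otherwise $m=0$ on a compact subset $S$ of this interval with $|S|>0$. The function $\theta(t)=|S\cap(-\infty,t)|$ is Lipschitz, and
$$
\int|\nabla\theta(u_0)|^2\le\int_{\{u_0\in S\}}|\nabla u_0|^2=\int_Sm(t)\,dt=0 .
$$
But $\theta(u_0)$ takes both values $0$ and $|S|$ on sets of positive measure, which contradicts the connectedness of $\Om$.

Let $\rho$ be the density of the absolutely continuous part of the image of $|\nabla F|^2dx$ under $u_0$. In \eqref{iso} we use the Cauchy--Schwarz inequality and \eqref{flux}, divide by $t-s$ and let $s\to t$. This gives $4\pi\,m(t)\le m(t)\rho(t)$ for a.e.\ $t>0$. Hence $\rho\ge4\pi$ a.e.\ on $I\cap(0,\infty)$. The same argument for $-u_0$ and $\overline F$ gives $\rho\ge4\pi$ a.e.\ on $I\cap(-\infty,0)$. Since $\int_\R\rho\le\|\nabla F\|_2^2=2$, we conclude that
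\begin{equation}\label{estu0}
\osc u_0=|I|\le\frac1{2\pi}.
\end{equation}

If $N=\{0\}$, then in addition $\essinf u_0\le0\le\esssup u_0$. Indeed $u_0\in\cZ$ by \eqref{range}. If $|u_0|$ were bounded away from zero, Proposition \ref{PZ} i) would give $1\in\cZ$, and hence $1\in N$. In both cases we obtain $\inf_{c\in N}\|u_0-c\|_\infty\le\frac1{2\pi}$. Together with \eqref{esth}, this shows that $W_\infty\le B^2+\frac1{2\pi}$.\hfill$\Box$

\section{Proof of Theorems \ref{ThD} and \ref{ThN}}

\subsection{Boundary conditions stable under multiplication}
We prove Theorem \ref{ThD}. If $V\cap L^\infty=\cZ$, then $B=0$. Conversely, let $\varphi\in V\cap L^\infty$ with $\varphi\notin\cZ$. By \eqref{range}, after multiplying $\varphi$ by a constant we may assume that $2\in R(\varphi)$. Then $\psi=(\varphi-1)_+\notin\cZ$. We set
$$
\Sigma=\{p\in S^2:\ \chi\psi\notin\cZ\ \mbox{ for every }\chi\in\cA\mbox{ with }\chi(p)\ne0\}.
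$$
We give $\cA$ the norm $\|\chi\|_{L^\infty(S^2)}+\|\nabla\chi\|_{L^2(S^2)}$. We shall use logarithmic cut-off functions: given $p\in S^2$, there are $\chi\in\cA$ with $0\le\chi\le1$ and $\chi=1$ near $p$, whose support and energy are arbitrarily small.

\medskip
{\bf Step 1.} The set $\Sigma$ is infinite. Indeed, let $\chi\in\cA$ vanish near $\Sigma$. Its support is covered by finitely many sets $\{\chi_j\ne0\}$ with $\chi_j\in\cA$ and $\chi_j\psi\in\cZ$. On this support $\sigma=\sum\chi_j^2$ is at least some $\delta>0$, so that
$$
\chi\psi=\frac{\chi}{\max(\sigma,\delta)}\,\sigma\psi\in\cZ .
$$
If $\Sigma$ were finite, a bounded sequence of such functions $\chi$ would tend to $1$ a.e. Proposition \ref{PZ} ii) would then give $\psi\in\cZ$.

\medskip
{\bf Step 2.} If $\chi\in\cA$ equals $1$ near $p\in\Sigma$ and $0$ near $p'\in\Sigma$, then $[\chi\varphi]\ge\frac14$. To see this, take $\xi\in\cA$ supported in $\{\chi=1\}$ with $\xi(p)=1$. Then $(\chi\varphi-\frac12)_+\ge\frac12$ wherever $\xi\psi\ne0$. Since $\xi\psi\notin\cZ$, Proposition \ref{PZ} i) shows that $(\chi\varphi-\frac12)_+\notin\cZ$. So $R(\chi\varphi)$ meets $(\frac12,\infty)$. Similarly, if $\eta(0)\ne0$, then $\eta(\chi\varphi)$ is a nonzero constant near $p'$, and hence is not in $\cZ$. So $0\in R(\chi\varphi)$, and the assertion follows.

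\medskip
{\bf Step 3.} The linear map $\chi\mapsto\chi\varphi$ from $\cA$ to $V/N$ has closed graph, because it is continuous from $\cA$ to $\cM$. It is therefore bounded. Given $n\ge2$, take $n$ distinct points of $\Sigma$ and cut-off functions $\chi_1,\dots,\chi_n$ around them, with disjoint supports and with energies at most $1/n$. All the sums $\sum\pm\chi_j$ have norm at most $2$ in $\cA$. Averaging over the signs, we get $\sum_j\|\chi_j\varphi\|_V^2\le C$, with $C$ independent of $n$. So for some $j$ we have $\|\chi_j\varphi\|_V^2\le C/n$, while $[\chi_j\varphi]\ge\frac14$ by Step 2. Hence $B=\infty$.\hfill$\Box$

\subsection{The homogeneous Neumann problem}
We turn to Theorem \ref{ThN}. The next statement is a form of the classical link between the class $O_{AD}$ and removable sets for Sobolev functions (see \cite{AB,Hed}). It follows quickly from Proposition \ref{Pkey}.

\begin{Prop}\label{POAD}
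$\Om\in O_{AD}$ if and only if $\cZ=\cM$.
\end{Prop}

\noindent{\bf Proof.} If $\cZ=\cM$, then by \eqref{stokes} and truncation $\int J(F)=0$ for all $F\in\cD^2$. For holomorphic $F$ we have $J(F)=|F'|^2$, so $\Om\in O_{AD}$.

If $\cZ\ne\cM$, Proposition \ref{Pkey} provides $a,b\in\cM$ with $\int J(a,b)\ne0$. Let $\Gamma$ be the $L^2$ closure of the space of gradients $\nabla\chi$, where $\chi\in C^\infty(\Om)$ and $\nabla\chi$ has compact support in $\Om$. Integration by parts shows that $\nabla^\perp b$ is orthogonal to $\Gamma$. Since gradients form a closed subspace of $L^2$, the component of $\nabla a$ orthogonal to $\Gamma$ is $\nabla a_1$ for some $a_1\in\cD$. The function $a_1$ is harmonic. It is not constant, because $\int J(a_1,b)=\int J(a,b)$.

Given a smooth Jordan curve in $\Om$, take $\chi$ equal to $1$ inside the curve and to $0$ outside, except in a thin collar. The relation $\int\nabla a_1\cdot\nabla\chi=0$ says that $a_1$ has no flux through the curve. Hence $a_1$ is the real part of a nonconstant holomorphic function with finite Dirichlet integral.\hfill$\Box$

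\medskip
Problem \eqref{N1} is problem \eqref{BVP} with $V=\cD$, $q=0$ and $N=\R$. If $\Om\notin O_{AD}$, then $B=\infty$ by Proposition \ref{POAD} and Theorem \ref{ThD}. Theorem \ref{ThB} now gives the statements about \eqref{N1} in Theorem \ref{ThN} i).

If $\Om\in O_{AD}$, then $\cZ=\cM$. So every pair in $\cD^2$ is admissible, $B=0$ and $V_0=V$. By Step 4 of Section 3, for normalized data there is a solution $u$, and $\osc u\le\frac1{2\pi}$ by \eqref{estu0}. Testing with $u-c$ gives $\|\nabla u\|_2^2\le\frac12\osc u\le\frac1{4\pi}$. Finally, for $a,b,\varphi\in\cM$ formula \eqref{stokes} gives
$$
0=\int J(a\varphi,b)=\int\varphi\,J(a,b)+\int a\nabla^\perp b\cdot\nabla\varphi ,
$$
so $u$ solves \eqref{N2}. This proves Theorem \ref{ThN} ii).

\subsection{Unbounded solutions of problem \eqref{N2}}
Let $\Om\notin O_{AD}$. It is enough to find a holomorphic function $f$ on $\Om$ with $f'\in L^2$, bounded real part and unbounded imaginary part. Indeed, for $a=1$, $b=\operatorname{Re}f$ and $w=\operatorname{Im}f$, the Cauchy--Riemann equations read $\nabla w+a\nabla^\perp b=0$.

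By a theorem of Ahlfors and Beurling \cite{AB}, a plane domain which is not in $O_{AD}$ is conformally equivalent to a domain whose complement has positive area. We may therefore assume that $E=\C\setminus\Om$ has positive area. There is a point of $\overline\Om$ at which $E$ has positive lower density. Indeed, take a density point of $E$. If it is not in $\overline\Om$, the largest open disk centred at it and contained in $E$ touches $\overline\Om$, and we take a point of contact. After a translation,
$$
0\in\p\Om,\qquad|E\cap\{|z|<r\}|\ge2\delta r^2\quad\mbox{for }0<r\le2^{-k_0},
$$
with some $\delta>0$ and some integer $k_0\ge1$.

Define $\vartheta>0$ by $\pi\vartheta^2=\delta$. For $k\ge k_0$ put $r_k=2^{-k}$ and
$$
E_k=E\cap\{\vartheta r_k<|z|<r_k\},\qquad f_k(z)=\frac i{|E_k|}\int_{E_k}\frac{\zeta}{\zeta-z}\,dA(\zeta).
$$
Then $|E_k|\ge\delta r_k^2$. Thus $f_k$ is the Cauchy transform of a function bounded by $C/r_k$ and supported in $\{|z|\le r_k\}$, where $C$ now depends on $\delta$. Hence $|f_k|\le C$ and $\|\nabla f_k\|_{L^2(\C)}\le C$. Moreover $f_k$ is holomorphic in $\Om$, in $\{|z|<\vartheta r_k\}$ and in $\{|z|>r_k\}$, with $f_k(0)=i$ and $f_k(\infty)=0$. The Schwarz lemma and Cauchy's estimates give
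\begin{equation}\label{fk}
\big|f_k(z)-i\one_{\{|z|<r_k\}}\big|\le C\min\Big(\frac{|z|}{r_k},\frac{r_k}{|z|}\Big),\qquad
\|\nabla f_k\|_{L^2(A_j)}\le C\,2^{-|j-k|},
\end{equation}
where $A_j=\{2^{-j-1}<|z|<2^{-j}\}$ and $j\in\mathbb Z$.

The series $f=\sum_{k\ge k_0}f_k/k$ converges locally uniformly in $\C\setminus\{0\}$, and $f$ is holomorphic in $\Om$. By \eqref{fk} and Young's inequality for sequences,
$$
\|\nabla f\|_2^2\le C\sum_{j\in\mathbb Z}\Big(\sum_{k\ge k_0}\frac{2^{-|j-k|}}k\Big)^2\le C\sum_{k\ge k_0}\frac1{k^2}<\infty .
$$
Again by \eqref{fk},
$$
\Big|f(z)-i\sum_{k\ge k_0,\ r_k>|z|}\frac1k\Big|\le C\qquad\mbox{for }z\ne0 .
$$
So $\operatorname{Re}f$ is bounded, while $\operatorname{Im}f(z)\to+\infty$ as $z\to0$ in $\Om$. This completes the proof of Theorem \ref{ThN}.\hfill$\Box$

\end{document}
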